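\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,enumitem}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of optimal regularity in transmission problems]{A short proof of optimal regularity for minimizers of free transmission problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moreira and Shrivastava proved interior $C^{0,\alpha}$ estimates, for every $\alpha<1$, for bounded minimizers of
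$$
J(v)=\int_{B_1}A(x,v)|\nabla v|^2+f(x,v)v+Q(x)\lambda(v)\,dx,
$$
where $A$, $f$ and $\lambda$ jump when $v$ changes sign, the two branches of $A$ are continuous and elliptic, those of $f$ lie in $L^N$, and $Q$ is bounded. We give an elementary proof of their theorem, about two pages long. It compares the minimizer with two explicit competitors and then applies Morrey's Dirichlet growth theorem. It needs no compactness argument, no De Giorgi--Moser theory and no regularity theory for free boundary problems, and it treats points on and off the free boundary alike.
\end{abstract}

\maketitle

\noindent\textbf{2020 Mathematics Subject Classification:} 35B65, 35R35, 35J20, 49N60.

\tableofcontents

\section{Introduction}

Transmission problems describe diffusion in a body made of several materials. Their study goes back to Picone's work on elasticity in the 1950s; see \cite{CSS21} for the history. The problem is called \emph{free} when the interface between the materials is a level set of the unknown, as happens when a conductivity changes abruptly at a critical temperature. The equation $\dive(A(x,u)\nabla u)=0$ with such a jump is studied in \cite{KLS17,KLS19}, and variational models are studied in \cite{AT15,S21,MS}.

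This note concerns minimizers of the Bernoulli type functional
\begin{equation}\label{P}
J(v):=\int_{B_1}\Big(A(x,v)|\nabla v|^2+f(x,v)v+Q(x)\lambda(v)\Big)\,dx,\qquad v\in H^1(B_1).
\end{equation}
Here $B_1$ is the unit ball of $\R^N$, $N\ge2$, and
\begin{align*}
A(x,v)&:=A_+(x)\chi_{\{v>0\}}+A_-(x)\chi_{\{v<0\}},\\
f(x,v)&:=f_+(x)\chi_{\{v>0\}}+f_-(x)\chi_{\{v<0\}},\\
\lambda(v)&:=\lambda_+\chi_{\{v>0\}}+\lambda_-\chi_{\{v\le0\}}.
\end{align*}
We work under the hypotheses of Moreira and Shrivastava \cite{MS}:
\begin{enumerate}[label=\textbf{(G\arabic*)}]
\item\label{G1} $A_\pm\in C(B_1)$.
\item\label{G2} $f_\pm\in L^N(B_1)$.
\item\label{G3} $\mu\le A_\pm\le 1/\mu$ in $B_1$, for some $\mu\in(0,1)$.
\item\label{G4} $\lambda_\pm$ are constants and $\Lambda:=\lambda_+-\lambda_->0$.
\item\label{G5} $Q$ is measurable and $0\le Q\le q_2<\infty$ in $B_1$.
\end{enumerate}

Amaral and Teixeira \cite{AT15} and Shrivastava \cite{S21} obtained any prescribed H\"older exponent $\alpha<1$ when $A_+$ and $A_-$ are sufficiently close. For scalar coefficients, Moreira and Shrivastava \cite{MS} removed the restriction on the jump. In a related direction, Ara\'ujo and Teixeira \cite{AT26} recently proved Lipschitz regularity for the energy $\int|\nabla v^+|^p+|\nabla v^-|^q$, which has no Bernoulli term.

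The only proof of the theorem of \cite{MS} that we know of is the original one. It uses De Giorgi's estimate and a compactness argument to approximate $u$ by minimizers of a functional with frozen coefficients. The operator $\TT_{a,b}(v)=av^+-bv^-$ turns these into minimizers of the Alt--Caffarelli--Friedman functional \cite{ACF84}, whose regularity yields a growth estimate at the zeros of $u$. A second compactness argument gives estimates inside each phase. The two kinds of estimates are then joined with the Harnack inequality.

Our strategy is to estimate the energy of $u$ rather than its values. Fix any point $x_0$ and put $U=\TT_{a,b}(u)$, with $a^2=A_+(x_0)$ and $b^2=A_-(x_0)$. Replacing $U$ by a harmonic function in a small ball $B_\rho(x_0)$ shows that the mean square norm $\phi(\rho)$ of $\nabla U$ on that ball satisfies
$$
\phi(\rho/2)\le 2^{1-\alpha}\phi(\rho)+C.
$$
The same $U$ serves for all radii, so this inequality can be iterated. Although $U$ changes with $x_0$, the size of $\nabla U$ is always comparable to that of $\nabla u$, and Morrey's theorem asks for nothing more. Thus the position of $x_0$ relative to the free boundary plays no role. The Bernoulli term enters only as a bounded error. The initial energy bound comes from the variation $(1+t\eta^2)u$, which leaves both phases unchanged.

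The ingredients are known, and what we add is the observation that they suffice. The use of $\TT_{a,b}$ to remove the jump from \eqref{P} is due to \cite{MS}. It is a Kirchhoff type substitution, and an analogous one is used for the equation in \cite{KLS17,KLS19}. Freezing coefficients and comparing with harmonic functions is the method of Morrey and Campanato \cite{G83}. The form used here, in which the subharmonicity of $|\nabla h|^2$ gives a dyadic recursion, follows David and Toro \cite[proof of Theorem 2.1]{DT15}. See also \cite{DEST21} for variable coefficients without a jump, and \cite{LQT15} for $p$-energies with a source term. Sign preserving variations are likewise a standard device in two-phase problems.

\medskip
\noindent\textbf{Outline of the paper:} Section \ref{sec:results} states the theorem, and Section \ref{sec:tools} lists the textbook facts we use. The comparison with harmonic functions is made in Section \ref{sec:approx} and iterated in Section \ref{sec:energy}. Section \ref{sec:proof} completes the proof. The appendix, on which the proof does not depend, discusses the role of $\lambda_-$ and adapts the argument to $p$-energies, a case that the compactness method of \cite{MS} did not reach.

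\section{Definitions and main result}\label{sec:results}

\begin{definition}
We call $u\in H^1(B_1)$ an absolute minimizer of $J$ if $J(u)\le J(v)$ whenever $v-u\in H^1_0(B_1)$.
\end{definition}

The modulus of continuity of the coefficients in a set $D\subset\subset B_1$ is
$$
\omega_{A_\pm,D}(t):=\max_{\pm}\,\sup\big\{|A_\pm(x)-A_\pm(y)|\,:\,x,y\in D,\ |x-y|\le t\big\}.
$$
It tends to $0$ with $t$, by \ref{G1}. We measure the lower order terms by
$$
F:=|f_+|+|f_-|,\qquad \|f\|_{L^N(B_1)}:=\|F\|_{L^N(B_1)},\qquad K:=\|f\|_{L^N(B_1)}+\sqrt{q_2\Lambda}.
$$

\medskip
\noindent\textbf{Main result:} The following is \cite[Theorem 2.3]{MS}, with the dependence on the Bernoulli term made explicit.

\begin{theorem}[Optimal regularity]\label{main}
Assume \ref{G1}--\ref{G5} and let $u$ be a bounded absolute minimizer of $J$. Let $\alpha,r\in(0,1)$ and $r^*:=\frac{1+r}2$. Then $u\in C^{0,\alpha}(B_r)$ and
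\begin{equation}\label{est}
\|u\|_{C^\alpha(B_r)}\le\frac{C(N,\alpha,\mu,\omega_{A_\pm,B_{r^*}})}{(1-r)^\alpha}\Big(\|u\|_{L^\infty(B_1)}+(1-r)K\Big).
\end{equation}
\end{theorem}

\begin{remark}\label{rem:lambda}
It is tacitly assumed in \cite{MS} that $|\lambda_-|\le\lambda_+$, through the bound $|Q\lambda|\le q_2\lambda_+$ used in Section 6 of that paper. Then $\Lambda\le2\lambda_+$, and \eqref{est} gives the estimate as stated there:
\begin{equation}\label{estMS}
\|u\|_{C^\alpha(B_r)}\le\frac{C(N,\alpha,\mu,q_2,\lambda_+,\omega_{A_\pm,B_{r^*}})}{(1-r)^\alpha}\Big(1+\|u\|_{L^\infty(B_1)}+\|f\|_{L^N(B_1)}\Big).
\end{equation}
Without a lower bound on $\lambda_-$, the constant in \eqref{estMS} must depend on $\lambda_-$ as well; see Appendix \ref{app:lambda}.
\end{remark}

\begin{remark}
The range $\alpha<1$ is sharp, by a classical example. The function $u=x_1\log\log(4/|x|)$ lies in $W^{2,N}(B_1)$ and is not Lipschitz near $0$. By convexity, it minimizes $J$ when $A_\pm=1$, $Q=0$ and $f_\pm=2\Delta u$.
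\end{remark}

In Sections \ref{sec:tools}--\ref{sec:proof}, $u$ is as in Theorem \ref{main}, $M:=\|u\|_{L^\infty(B_1)}$, and $C$ denotes constants depending only on $N$, $\alpha$ and $\mu$. Once a center $x_0$ is fixed, we write
$$
\|g\|_\rho:=\Big(\fint_{B_\rho(x_0)}|g|^2\,dx\Big)^{1/2}.
$$
Note that
\begin{equation}\label{doubling}
\|g\|_s\le 2^{N/2}\|g\|_\rho\qquad\text{for }\rho/2\le s\le\rho.
\end{equation}

\section{Preliminary tools: classical facts and the \texorpdfstring{$\TT_{a,b}$}{T(a,b)} operator}\label{sec:tools}

We use the following four facts, in which $B$ denotes a ball.
\begin{enumerate}[label=\textbf{(F\arabic*)}]
\item\label{F1} (Truncation, \cite[Lemmas 7.6 and 7.7]{GT}.) If $w\in H^1(B)$, then $w^\pm:=\max(\pm w,0)\in H^1(B)$ and $\nabla w^\pm=\pm\chi_{\{\pm w>0\}}\nabla w$. Moreover $\nabla w=0$ a.e. on $\{w=0\}$.

\item\label{F2} (Sobolev, \cite[Theorem 7.10 and its proof]{GT}.) If $w\in W^{1,1}_0(B)$, then $\|w\|_{L^{N/(N-1)}(B)}\le\|\nabla w\|_{L^1(B)}$.

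\item\label{F3} (Harmonic replacement.) For $U\in H^1(B_\rho(x_0))$ there is a unique harmonic function $h\in U+H^1_0(B_\rho(x_0))$. Since $\nabla h$ is orthogonal to $\nabla(U-h)$ in $L^2$, and $|\nabla h|^2$ is subharmonic,
$$
\|\nabla h\|_\rho^2=\|\nabla U\|_\rho^2-\|\nabla(U-h)\|_\rho^2
\qquad\text{and}\qquad
\|\nabla h\|_{\rho/2}\le\|\nabla h\|_\rho\le\|\nabla U\|_\rho.
$$

\item\label{F4} (Morrey, \cite[Theorem 7.19]{GT}.) Let $w\in W^{1,1}(B)$ satisfy $\fint_{B_\rho(z)}|\nabla w|\,dx\le H\rho^{\alpha-1}$ for every ball $B_\rho(z)\subset B$. Then $w$ has a continuous representative, and $\osc_{B_\rho(z)}w\le C(N,\alpha)H\rho^\alpha$ for every such ball.
\end{enumerate}

Given $x_0\in B_1$, we set, as in \cite{MS},
$$
\TT(s)=\TT_{a,b}(s):=as^+-bs^-,\qquad a:=\sqrt{A_+(x_0)},\quad b:=\sqrt{A_-(x_0)}.
$$
This is a bijection of $\R$, and its inverse $\TT_{1/a,1/b}$ is Lipschitz with constant $\mu^{-1/2}$. By \ref{F1}, composition with $\TT$ or $\TT^{-1}$ preserves $H^1(B_1)$, and for $w\in H^1(B_1)$ we have a.e.
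\begin{align*}
|\nabla\TT(w)|^2&=A_+(x_0)|\nabla w^+|^2+A_-(x_0)|\nabla w^-|^2,\\
A(x,w)|\nabla w|^2&=A_+(x)|\nabla w^+|^2+A_-(x)|\nabla w^-|^2.
\end{align*}
Hence \ref{G3} gives
\begin{equation}\label{comparable}
\mu|\nabla w|^2\le|\nabla\TT(w)|^2\le\mu^{-1}|\nabla w|^2.
\end{equation}
Moreover, a.e. on the set where $|A_\pm-A_\pm(x_0)|\le\mu\eps$,
\begin{equation}\label{freeze}
(1-\eps)|\nabla\TT(w)|^2\le A(x,w)|\nabla w|^2\le(1+\eps)|\nabla\TT(w)|^2.
\end{equation}

\section{Approximation lemma via harmonic replacement}\label{sec:approx}

\begin{lemma}\label{approx}
Let $\eps\in(0,1)$ and suppose that $|A_\pm-A_\pm(x_0)|\le\mu\eps$ in $B:=B_\rho(x_0)\subset\subset B_1$. Let $h$ be the harmonic replacement of $U:=\TT(u)$ in $B$. Then
$$
\|\nabla(U-h)\|_\rho\le 2\sqrt\eps\,\|\nabla U\|_\rho+\sqrt{2/\mu}\,K.
$$
\end{lemma}

\begin{proof}
Write $\phi:=\|\nabla U\|_\rho$ and $d:=\|\nabla(U-h)\|_\rho$. Extend $h$ by $U$ outside $B$ and put $v:=\TT^{-1}(h)$. Then $v\in H^1(B_1)$ and $v=u$ outside $B$, so $J(u)\le J(v)$.

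The function $s\mapsto f(x,s)s=f_+(x)s^+-f_-(x)s^-$ is Lipschitz with constant $F(x)$, and $|Q\lambda(v)-Q\lambda(u)|\le q_2\Lambda$. Applying \eqref{freeze} to $u$ and to $v$, we therefore obtain
\begin{equation}\label{compare}
(1-\eps)\fint_B|\nabla U|^2\,dx\le(1+\eps)\fint_B|\nabla h|^2\,dx+\fint_BF|u-v|\,dx+q_2\Lambda.
\end{equation}
Since $|u-v|\le\mu^{-1/2}|U-h|$, H\"older's inequality and \ref{F2} give
\begin{equation}\label{source}
\fint_BF|u-v|\,dx\le\mu^{-1/2}\|f\|_{L^N(B_1)}\fint_B|\nabla(U-h)|\,dx.
\end{equation}
The last average is at most $d$. Also $\fint_B|\nabla h|^2\,dx=\phi^2-d^2$ by \ref{F3}. So \eqref{compare} and Young's inequality yield
$$
(1+\eps)d^2\le2\eps\phi^2+\frac{d^2}{2}+\frac1{2\mu}\|f\|^2_{L^N(B_1)}+q_2\Lambda.
$$
Thus $d^2\le4\eps\phi^2+\frac2\mu K^2$, and the lemma follows.
\end{proof}

\section{Energy estimates for minimizers}\label{sec:energy}

We now fix
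$$
\sigma:=2^{1-\alpha}-1\in(0,1),\qquad \eps:=2^{-N-2}\sigma^2.
$$

\begin{proposition}[Key estimate]\label{key}
Suppose that $|A_\pm-A_\pm(x_0)|\le\mu\eps$ in $B_R(x_0)\subset\subset B_1$. Then
$$
\|\nabla u\|_\rho\le C\Big(\frac R\rho\Big)^{1-\alpha}\big(\|\nabla u\|_R+K\big)\qquad\text{for all }0<\rho\le R.
$$
\end{proposition}

\begin{proof}
Let $U:=\TT(u)$, $\phi(\rho):=\|\nabla U\|_\rho$ and $L:=2^{N/2}\sqrt{2/\mu}\,K/\sigma$. For $\rho\le R$, let $h$ be the harmonic replacement of $U$ in $B_\rho(x_0)$. By \eqref{doubling}, \ref{F3} and Lemma \ref{approx},
$$
\phi(\rho/2)\le\|\nabla h\|_{\rho/2}+2^{N/2}\|\nabla(U-h)\|_\rho\le\phi(\rho)+\sigma\big(\phi(\rho)+L\big).
$$
Adding $L$ to both sides gives
\begin{equation}\label{step}
\phi(\rho/2)+L\le2^{1-\alpha}\big(\phi(\rho)+L\big).
\end{equation}
Given $\rho\le R$, choose the integer $k\ge0$ with $2^{-k-1}R<\rho\le2^{-k}R$. By \eqref{doubling} and $k$ applications of \eqref{step},
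$$
\phi(\rho)\le2^{N/2}\phi(2^{-k}R)\le2^{N/2}\,2^{k(1-\alpha)}\big(\phi(R)+L\big)\le2^{N/2}\Big(\frac R\rho\Big)^{1-\alpha}\big(\phi(R)+L\big).
$$
We return from $U$ to $u$ by \eqref{comparable}.
\end{proof}

It remains to bound the energy at the initial scale.

\begin{lemma}[Caccioppoli inequality]\label{cacc}
If $B_{2R}(x_0)\subset\subset B_1$, then $\|\nabla u\|_R\le C(M/R+K)$.
\end{lemma}

\begin{proof}
Take a Lipschitz function $0\le\eta\le1$ with $\eta=1$ in $B_R(x_0)$, $\eta=0$ outside $B_{2R}(x_0)$ and $|\nabla\eta|\le1/R$. For $|t|<1$, the competitor $u_t:=(1+t\eta^2)u$ has the same sign as $u$ at every point. So $A(x,u_t)$, $f(x,u_t)$ and $\lambda(u_t)$ do not depend on $t$, and $J(u_t)$ is a polynomial in $t$. Its derivative vanishes at $t=0$ by minimality:
$$
\int_{B_1}\Big(2A(x,u)\nabla u\cdot\nabla(\eta^2u)+f(x,u)\eta^2u\Big)\,dx=0.
$$
Since $\nabla u\cdot\nabla(\eta^2u)=|\nabla(\eta u)|^2-u^2|\nabla\eta|^2$, it follows from \ref{G3}, \ref{F1} and H\"older's inequality that
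\begin{align*}
\mu\int_{B_R(x_0)}|\nabla u|^2\,dx&\le\int_{B_1}A(x,u)|\nabla(\eta u)|^2\,dx
=\int_{B_1}\Big(A(x,u)u^2|\nabla\eta|^2-\tfrac12f(x,u)\eta^2u\Big)\,dx\\
&\le CR^N\Big(\frac{M^2}{R^2}+\frac MR\|f\|_{L^N(B_1)}\Big)\le CR^N\Big(\frac MR+K\Big)^2.\qedhere
\end{align*}
\end{proof}

\section{Proof of the main result (Theorem \ref{main})}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\tau\in(0,\frac14]$ with $\omega_{A_\pm,B_{r^*}}(\tau)\le\mu\eps$. This choice depends only on $N$, $\alpha$, $\mu$ and $\omega_{A_\pm,B_{r^*}}$. Put $R:=\tau(1-r)$.

Let $x\in B_r$, and let $B_\rho(x_0)$ be any ball contained in $B_R(x)$. Then $\rho\le R$ and $|x_0|<r+R$. Hence $B_R(x_0)\subset B_{r^*}$ and $B_{2R}(x_0)\subset\subset B_1$. As $R\le\tau$, we have $|A_\pm-A_\pm(x_0)|\le\mu\eps$ in $B_R(x_0)$. Proposition \ref{key} and Lemma \ref{cacc} give
$$
\fint_{B_\rho(x_0)}|\nabla u|\le\|\nabla u\|_\rho\le C\,\frac{M+RK}{R^\alpha}\,\rho^{\alpha-1}.
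$$
By \ref{F4}, $u$ is continuous in $B_R(x)$ and
$$
|u(x)-u(y)|\le C\,\frac{M+RK}{R^\alpha}\,|x-y|^\alpha\qquad\text{if }|x-y|<R.
$$
The same inequality holds for $y\in B_r$ with $|x-y|\ge R$, because $|u(x)-u(y)|\le2M$. Therefore
$$
\|u\|_{C^\alpha(B_r)}\le M+[u]_{C^\alpha(B_r)}\le\frac{C\tau^{-\alpha}}{(1-r)^\alpha}\big(M+(1-r)K\big),
$$
which is \eqref{est}.
\end{proof}

\appendix
\section{Two complements}

\subsection{The dependence on \texorpdfstring{$\lambda_-$}{lambda}}\label{app:lambda}
We justify the last sentence of Remark \ref{rem:lambda}. Let $N=2$ and $E:=B_1\cap\{x_1>0>x_2\}$. In polar coordinates, let $w:=|x|^{2/3}\sin(2\vartheta/3)$ for $0\le\vartheta\le3\pi/2$, and let $w:=0$ in $E$. Take $A_\pm=1$, $f_\pm=0$, $Q=\chi_E$, $\lambda_+=1$ and $\lambda_-=1-k$, where $k\ge1$. Up to an additive constant,
$$
J(v)=\int_{B_1}|\nabla v|^2\,dx+k\,|E\cap\{v>0\}|.
$$
The direct method and truncation give a minimizer $u_k\in w+H^1_0(B_1)$ with $0\le u_k\le1$. Since $J(u_k)\le J(w)$, a subsequence converges weakly in $H^1(B_1)$ to a function that vanishes in $E$ and has no more Dirichlet energy than $w$. As $w$ is harmonic in $B_1\setminus\overline E$, this limit is $w$, by Dirichlet's principle. For $\alpha>2/3$ we have $w\notin C^{0,\alpha}(B_{1/2})$, so the norms $\|u_k\|_{C^\alpha(B_{1/2})}$ are unbounded. The right-hand side of \eqref{estMS}, however, is bounded independently of $k$.

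\subsection{The case of \texorpdfstring{$p$}{p}-energies}
Here we need one more published result \cite[Lemma 5.1]{L91}: if $1<p<\infty$ and $h\in W^{1,p}(B_\rho(x_0))$ is bounded and $p$-harmonic, then
\begin{equation}\label{plip}
\sup_{B_{\rho/2}(x_0)}|\nabla h|^p\le C(N,p)\fint_{B_\rho(x_0)}|\nabla h|^p\,dx.
\end{equation}

\begin{proposition}
Let $1<p<\infty$. Replace $|\nabla v|^2$ by $|\nabla v|^p$ in \eqref{P}, and $H^1$ by $W^{1,p}$ throughout. Then Theorem \ref{main} holds with $K:=\|f\|_{L^N(B_1)}^{1/(p-1)}+(q_2\Lambda)^{1/p}$ and a constant that also depends on $p$.
\end{proposition}

\begin{proof}
Let $\|\cdot\|_\rho$ now denote the $L^p$ mean, and let constants depend on $p$. In view of Section \ref{sec:proof}, it suffices to prove Lemma \ref{cacc}, and to prove Proposition \ref{key} for some $\eps=\eps(N,p,\alpha)$.

Differentiating $J((1+t\eta^p)u)$ at $t=0$ gives
$$
\int_{B_1}\eta^p|\nabla u|^p\,dx\le CM\int_{B_1}\Big((\eta|\nabla u|)^{p-1}|\nabla\eta|+F\eta^p\Big)\,dx.
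$$
Lemma \ref{cacc} follows by the inequalities of Young and H\"older.

Next take $a^p=A_+(x_0)$, $b^p=A_-(x_0)$, $U:=\TT_{a,b}(u)$ and $\phi(\rho):=\|\nabla U\|_\rho$. Let $h$ be the $p$-harmonic replacement of $U$ in $B=B_\rho(x_0)$. It is bounded, and $\|\nabla h\|_\rho\le\phi(\rho)$. Inequalities \eqref{comparable}, \eqref{freeze}, \eqref{compare} and \eqref{source} hold with $p$ in place of $2$, for the same reasons as before. Since $\fint_B|\nabla(U-h)|\,dx\le2\phi(\rho)$, they give
$$
D:=\fint_B\big(|\nabla U|^p-|\nabla h|^p\big)\,dx\le2\eps\phi(\rho)^p+CK^{p-1}\phi(\rho)+K^p\le3\eps\phi(\rho)^p+C_\eps K^p.
$$
Consider
$$
G:=|\nabla U|^p-|\nabla h|^p-p|\nabla h|^{p-2}\nabla h\cdot\nabla(U-h).
$$
We have $G\ge0$ by convexity, $\fint_BG\,dx=D$ because $h$ is $p$-harmonic, and $|\nabla U|^p\le2G+C(p)|\nabla h|^p$ by Young's inequality. So \eqref{plip} yields, for $0<\theta\le\frac12$,
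$$
\phi(\theta\rho)^p\le C_1(N,p)\,\phi(\rho)^p+2\theta^{-N}D.
$$
Choose $\theta$ so that $C_1+1\le\theta^{p(\alpha-1)}$, and then take $\eps:=\theta^N/6$. We get $\phi(\theta\rho)\le\theta^{\alpha-1}\phi(\rho)+CK$. With $L:=CK/(\theta^{\alpha-1}-1)$, this is \eqref{step} with the ratio $\theta$ in place of $\frac12$. The same iteration now proves Proposition \ref{key}.
\end{proof}

\end{document}
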